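# QCD Collisional Quenching in a Cooling Quark Gluon Plasma beyond the Mean Energy Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** The suppression of a steep parton spectrum is controlled by the whole distribution of the energy loss. We compute, at complete leading order, the rate at which $2\to2$ scattering depletes such a spectrum in a cooling quark gluon plasma. For infinite parton energy we obtain the Laplace exponent of the collisional quenching weight as an explicit series, valid for every spectral slope below $1/T$, and extend it to a running coupling. We then include recoil. The rate is given for a heavy quark at any value of $M^2/pT$, and in closed form for a light flavor with all $2\to2$ channels. The Braaten–Thoma and Peigné–Peshier energy losses follow as limits. The Debye-screened contribution cancels in the heavy-to-light ratio. For equal, steep production spectra the quenching factor increases with the quark mass, whatever the cooling law.

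## 1. Introduction

Fast partons produced in a heavy ion collision lose energy in the quark gluon plasma (QGP) by radiation and by elastic scattering. The effect on their spectrum is measured by the quenching factor $Q(p)$, the ratio of the spectra with and without the medium. The elastic contribution matters most for heavy quarks, and it enters the ratio $Q_H/Q_L$ of heavy to light quark quenching.

Gay Ducati, Gonçalves and Mackedanz [1] estimated this ratio in an expanding plasma with a temperature dependent coupling. They found it very sensitive to the coupling prescription, and smaller than one at large coupling. Their estimate shifts the spectrum by a mean energy loss, obtained from a momentum-averaged drag coefficient and the asymptotic formulas of Braaten and Thoma [2].

These ingredients have since been improved. Peshier argued that the coupling runs with the exchanged virtuality [3]. Peigné and Peshier obtained the mean loss beyond logarithmic accuracy for $p\gg M^2/T$ [4]. Fluctuations, finite kinematics and flavor conversion have been studied in numerical models [5–8].

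The most complete perturbative results on the distribution are recent. Jackson and Peigné computed the collisional quenching weight for infinite energy, fixed coupling and a static medium [9]. They interpolate between soft and hard rates, and evaluate the weight numerically away from the Landau limit. Du Plessis and Scheihing-Hitschfeld computed the $O(g^4)$ generating function of the momentum transfer for infinite mass at fixed velocity [10]. Both calculations neglect the recoil of the projectile. Recoil, however, is what distinguishes a fast heavy quark from a light one.

We consider Bjorken cooling, $T=T_0(\tau_0/\tau)^{1/3}$, and two classes of coupling $\alpha=g^2/4\pi$:

- **Class I.** The coupling is an arbitrary function of $T$. This covers all prescriptions of Ref. [1].
- **Class II.** The coupling depends on the exchanged virtuality $q^2$, and $\alpha^2$ is non-increasing and convex in $\ln q^2$.

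The standard example of class II is

$$\alpha(q^2)=\frac1{b_0\ln(q^2/\Lambda^2)},\qquad b_0=\frac{33-2n_f}{12\pi},\tag{1}$$

with $\alpha^2$ continued linearly in $\ln q^2$ far below the screening scale.

Our goal is the leading order quenching factor without the mean loss approximation, the infinite energy or mass limit, or a model regulator. To our knowledge the following results are new: the explicit exponent (12)–(13), the rates with recoil (17), (19) and (21), their running coupling form, and the proof of mass ordering.

Several tools are borrowed. The Laplace solution is Landau's [11], and its use for quenching is from Ref. [12]. The expansion of the thermal factors follows Arnold and Xiao's treatment of transverse broadening [13]. The soft region uses two light-cone sum rules, which we take from Ref. [14]. Evolution in terms of the local slope was used in Refs. [10,15].

In Sect. 2 we define the quenching rate and compute it. In Sect. 3 we check it against known limits and derive the running coupling result and the heavy-to-light ratio. Sect. 4 discusses the assumptions and summarizes.

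## 2. Parton Scattering in a QGP and the Quenching Rate

Consider a parton at midrapidity with momentum $p\gg T,M$. For heavy quarks we take $M\gg T$. Let $w(E,\omega)$ be the rate at which a parton of energy $E$ loses energy $\omega$, of either sign. The spectrum $N(p,\tau)$, per unit $p$, obeys

$$\partial_\tau N(p)=\int d\omega\,\big[w(p+\omega,\omega)N(p+\omega)-w(p,\omega)N(p)\big].\tag{2}$$

A spectrum $N\propto p^{-n}$ is therefore depleted at the rate

$$\gamma(p,n)=\int d\omega\,\Big[w(p,\omega)-\Big(1+\frac\omega p\Big)^{-n}w(p+\omega,\omega)\Big].\tag{3}$$

We assume $n\ge1$ and $a\equiv nT/p<1$. Large energy gains are then exponentially suppressed, and the power law is not needed far below $p$.

For a general spectrum, expanding $\ln N(p+\omega)$ in $\ln(1+\omega/p)$ gives

$$\partial_\tau\ln N=-\gamma(p,n),\qquad n=-\frac{\partial\ln N}{\partial\ln p}.\tag{4}$$

The first omitted term is $\frac12 n'\,\partial_n^2\gamma$, with $n'=\partial n/\partial\ln p$. For the rates below its relative size is $O(n'/n^2)$.

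If the accumulated loss is small compared with $p$, the index keeps its initial value. For a path ending at temperature $T_f$ one then has

$$\ln Q=-\int d\tau\,\gamma=-3\tau_0T_0^3\int_{T_f}^{T_0}\frac{dT}{T^4}\,\gamma(p,n).\tag{5}$$

This sums any number of scatterings and does not require $Q\approx1$.

For a projectile of Casimir $C_R$ we use

$$\xi=\pi C_R\alpha^2T^2\Big(1+\frac{n_f}6\Big),\qquad m^2=2\pi\alpha T^2\Big(1+\frac{n_f}6\Big),\qquad m_q^2=\frac{4\pi}3\alpha T^2.\tag{6}$$

Here $m^2=m_D^2/2$ and $m_q^2$ are the squared asymptotic thermal masses. For a quark, $\xi=\xi_g+\xi_q$ splits into gluon and quark targets, with $\xi_g=4\pi\alpha^2T^2/3$ and $\xi_q=n_f\xi_g/6$. In units of $n\xi/p$, and up to logarithms, we neglect terms of order $g$, $T/p$ and $M^2/p^2$.

**Infinite energy.** For $p\to\infty$ at fixed $\nu=n/p=a/T$, Eq. (3) becomes

$$\psi(\nu)=\int d\omega\,w(\omega)\,(1-e^{-\nu\omega}).\tag{7}$$

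The Laplace transform of the quenching weight is $\exp(-\int d\tau\,\psi)$.

We first take $q^2=-t\gg m^2$. Let a thermal parton scatter from $\mathbf k$ to $\mathbf k'$, and write $k_-=k-k_z$, with the projectile along $z$. The squared amplitude, summed over target states, tends to $8C_Rd_i\,g^4(2pk_-)^2/q^4$, where $d_g=3$ and $d_q=n_f$. The phase space of the outgoing projectile reduces to $(\pi/p)\,\delta(k_--k'_-)$. Hence

$$d\Gamma=\frac{C_R\alpha^2}{\pi^3}\sum_{i=g,q}d_i\,\frac{dk_-\,d^2k_\perp\,d^2q_\perp}{q^4}\,f_i(k)\,[1\pm f_i(k')].\tag{8}$$

Here $f_i$ is the Bose or Fermi distribution, $q^2=q_\perp^2$ and $\omega=k'-k$. The energy is $k=(k_-^2+k_\perp^2)/2k_-$, and $k'$ follows by $\mathbf k_\perp\to\mathbf k_\perp+\mathbf q_\perp$.

The Laplace factor only shifts the index in the geometric expansion of the thermal factors:

$$e^{-\nu\omega}f(k)[1\pm f(k')]=\sum_{l\ge1}(\pm1)^{l-1}\sum_{j=0}^{l-1}e^{-[(l-j-a)k+(j+a)k']/T}.$$

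Each term is Gaussian in $\mathbf k_\perp$. Doing that integral and setting $\sigma=lk_-/2T$ gives

$$\int dk_-\,d^2k_\perp\,e^{-[(l-j-a)k+(j+a)k']/T}=\frac{8\pi T^3}{l^3}\,\kappa\big(\beta_{lj}(a)X\big),\tag{9}$$

where

$$X=\frac{q^2}{4T^2},\qquad \beta_{lj}(a)=(j+a)(l-j-a),\qquad \kappa(X)=\int_0^\infty d\sigma\,\sigma e^{-\sigma-X/\sigma}=2XK_2(2\sqrt X).$$

It follows that $d\psi/dq^2=\xi\,\Phi/(Tq^2)$, with

$$\Phi(X,a)=\frac1X\sum_{l\ge1}\frac{r_l}l\sum_{j=0}^{l-1}\Big[\kappa\big(\beta_{lj}(0)X\big)-\kappa\big(\beta_{lj}(a)X\big)\Big],\qquad r_l=\frac{12\,[3-(-1)^ln_f]}{\pi^2(6+n_f)\,l^2}.\tag{10}$$

We have $\sum_l r_l=1$, $\kappa'(0)=-1$ and $\sum_j[\beta_{lj}(a)-\beta_{lj}(0)]=l\,a(1-a)$. Therefore $\Phi(0,a)=a(1-a)$.

For $q\ll T$ the exchanged gluon is screened. For a light-like projectile, the hard thermal loop rate satisfies at each $q^2$ the sum rule [14]

$$\int d\omega\,\omega^2\frac{d\Gamma}{d\omega\,dq^2}=\frac{2T\xi}{q^2+m^2}.\tag{11}$$

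By detailed balance, the contributions of $\pm\omega$ to Eq. (7) combine into the weight $(1-e^{-\nu\omega})(1-e^{-(1/T-\nu)\omega})$ on $\omega>0$. Soft exchanges have $\omega\ll T$, where this weight is $a(1-a)\omega^2/T^2$. Thus $d\psi/dq^2=\xi\,a(1-a)/[T(q^2+m^2)]$.

The two expressions agree for $m\ll q\ll T$, and together they give

$$\boxed{\;\psi(\nu)=\frac1T\int_0^\infty\frac{dq^2\;\xi(q^2)}{q^2+m^2(q^2)}\;\Phi\Big(\frac{q^2}{4T^2},\nu T\Big).\;}\tag{12}$$

Every step was made at fixed $q^2$, so Eq. (12) holds for both classes of coupling.

In class I the screening factor is equivalent, at leading order, to the cutoff $X>X_0=m^2/4T^2$. Integrating first over $X$ and then over $\sigma$, one finds for $X_0\to0$

$$\int_{X_0}^\infty\frac{dX}{X^2}\,[1-\kappa(\beta X)]=\beta\,[1-2\gamma_E-\ln(\beta X_0)].$$

With the convention $0\ln0=0$, the exponent is then

$$\boxed{\;\psi=\frac\xi T\bigg\{a(1-a)\Big[\ln\frac{4T^2}{m^2}+1-2\gamma_E\Big]-\sum_{l\ge1}\frac{r_l}l\sum_{j=0}^{l-1}\Big[\beta_{lj}(a)\ln\beta_{lj}(a)-\beta_{lj}(0)\ln\beta_{lj}(0)\Big]\bigg\}.\;}\tag{13}$$

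The terms of the series decrease as $\ln l/l^2$. The symmetry $a\leftrightarrow1-a$ required by detailed balance follows from $j\leftrightarrow l-1-j$.

**Recoil.** After combining $\pm\omega$, the integrands of Eqs. (3) and (7) differ at small $\omega$ by $O\big(n\xi(1+M^2/pT)/p^2\big)$, up to logarithms. The range $|\omega|\lesssim T$ thus contributes to $\gamma-\psi$ only at the neglected order. We may compute this difference with the kernel valid for $\omega\gg T$.

In that region final state statistics is irrelevant. Define

$$x=\frac\omega E,\qquad z=1-x,\qquad y=\frac{k_-}{2T},\qquad \tilde s=s-M^2=4ETy.$$

Then $-t=x\tilde s$ and $M^2-u=z\tilde s$. The kinematic limit $-t\le\tilde s^2/s$ reads $\rho\equiv M^2x/(z\tilde s)\le1$.

We start from

$$\frac{d\Gamma}{dx}=\frac1{16\pi E}\sum_{\rm targets}\int\frac{d^3k\,f(k)}{(2\pi)^3\,2k}\,\overline{|\mathcal M|^2}.$$

Integrating over $k$ at fixed $y$ leaves the normalized densities

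$$\ell_g(y)=-\frac6{\pi^2}\ln(1-e^{-y}),\qquad \ell_q(y)=\frac{12}{\pi^2}\ln(1+e^{-y}).$$

In $E\,d\Gamma/dx$, the average of $\overline{|\mathcal M|^2}/g^4$ is multiplied by $\xi_g/2$ for gluon targets and by $3\xi_g/32$ for each quark or antiquark flavor. Combridge's heavy quark amplitudes [16] then give

$$w(E,\omega)=\frac1{E^2}\sum_i\int_0^\infty dy\,\ell_i(y)\,\theta(1-\rho)\,\xi_i\,h_i,\tag{14}$$

$$h_q=\frac{z\,\phi_q}{x^2}+\frac12,\qquad h_g=\frac{z\,\phi_g}{x^2}+\frac12+\frac29\Big(2\phi_g+\frac{x^2}z\Big),\tag{15}$$

with $\phi_q=1-\rho$ and $\phi_g=1-2\rho+2\rho^2$. The last term of $h_g$ is the Compton term. In class II it carries $\alpha^2(z\tilde s)$ and the others carry $\alpha^2(x\tilde s)$, as in Ref. [4].

We will need the averages $c_i=\int dy\,\ell_i\ln y$ and their weighted mean:

$$c_g=c\equiv\frac{\zeta'(2)}{\zeta(2)}-\gamma_E\simeq-1.147,\qquad c_q=c+\ln2,\qquad \bar c=c+\frac{n_f\ln2}{6+n_f}.$$

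The gain term of Eq. (3) has $E=p/z$. With $K=E^2w$, the hard part of the rate is

$$\gamma_{\rm hard}=\frac1p\int dx\,K\big|_{E=p}-\frac1p\int dx\,z^nK\big|_{E=p/z}.\tag{16}$$

Let $\gamma_0$ be the rate due to gluon exchange at $M=0$. In class I its kernel is $K=\xi(z/x^2+1/2)$, and the kernel of Eq. (7) is $w=\xi/\omega^2$.

Impose a common cut $\omega>\epsilon p$. It means $x>\epsilon$ in the loss term and $x>\epsilon/(1+\epsilon)$ in the gain term. The strip between these limits contributes $-\xi/p$ as $\epsilon\to0$. The remaining integrals follow from

$$\int_\epsilon^1dx\,\frac{1-z^k}{x^2}\to k\,(1-\ln\epsilon-H_k),\qquad \int_\epsilon^\infty dx\,\frac{1-e^{-nx}}{x^2}\to n\,(1-\gamma_E-\ln n\epsilon),$$

where $H_k$ is the harmonic number, continued to real $k$. The cut cancels in the difference, and

$$\gamma_0=\psi\Big(\frac np\Big)+\frac\xi p\Big[n(\ln n+\gamma_E)-(n+1)H_n-\frac{n+2}{2(n+1)}\Big].\tag{17}$$

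**Heavy quarks.** Let $\mu=M^2/4pT$. Substitute $\eta=x/z$ in the loss term and $\eta=x$ in the gain term. In both terms $\rho=\mu\eta/y$, so they share the same mass dependent factors

$$F_i(v)=\int_v^\infty dy\,\ell_i(y),\qquad G_i(v)=\int_v^\infty dy\,\ell_i(y)\,\phi_i(v/y),\qquad v=\mu\eta.$$

Put $z_+=1/(1+\eta)$ and $z_-=\max(1-\eta,0)$. For the structures $z/x^2$, $1$ and $x^2/z$ of Eq. (15), loss minus gain becomes, respectively,

$$A_1=\frac{z_+-z_-^{\,n+1}}{\eta^2},\qquad A_2=z_+^2-z_-^{\,n},\qquad A_3=\eta^2\big(z_+^3-z_-^{\,n-1}\big),\tag{18}$$

where the gain terms are absent for $\eta>1$. We now subtract the massless gluon exchange. No new strip term arises, because $1-G_i\to0$ as $\eta\to0$. The result, for any $\mu$, is

$$\boxed{\;\begin{aligned}\gamma_H&=\gamma_0-\delta\gamma+\gamma_C,\\ \delta\gamma&=\frac1p\sum_i\xi_i\int_0^\infty d\eta\,\Big\{A_1\,[1-G_i(\mu\eta)]+\tfrac12A_2\,[1-F_i(\mu\eta)]\Big\},\\ \gamma_C&=\frac{2\xi_g}{9p}\int_0^\infty d\eta\,\big\{2A_2\,G_g(\mu\eta)+A_3\,F_g(\mu\eta)\big\}.\end{aligned}\;}\tag{19}$$

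These integrals converge without screening. In class II the factor $\alpha^2$ goes under the $y$ integral. In $\delta\gamma$ its argument is $4pTy\,\eta z_+$ for the loss and $4pTy\,\eta/z_-$ for the gain. In $\gamma_C$ the arguments are $4pTy\,z_+$ and $4pTy$.

**Light quarks.** A light quark can annihilate, convert into a gluon, or be exchanged with a thermal quark. We follow the net spectrum of one flavor, quarks minus antiquarks. It obeys a closed equation, since fast gluons feed quarks and antiquarks equally. The thermal quarks and antiquarks knocked out by gluon exchange also cancel in it.

We insert the massless amplitudes [17] with the weights given above, and remove the part already counted in $\gamma_0$. In units of $\xi_g$, the remaining kernels in Eq. (16) are

$$\begin{aligned}K_{\rm loss}&=\frac29\Big(z+\frac1z\Big)+(x^2+z^2)\Big(\frac1{18xz}-\frac18+\frac{n_f}{24}\Big)-\frac1{72xz}+\frac{z^2}{36x},\\ K_{\rm gain}&=\frac29\Big(z+\frac1z\Big)+\frac1{36}\Big(\frac{z^2}x-\frac{x^2}z-\frac1{xz}\Big)=\frac16\Big(z+\frac1z\Big)+\frac1{36}.\end{aligned}\tag{20}$$

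The terms of $K_{\rm loss}$ are, in order, Compton scattering, annihilation into gluons and into quark pairs, and the $qq$ and $q\bar q$ interferences. Identical final particles carry a factor $1/2$. In $K_{\rm gain}$ the term $-x^2/z$ counts an outgoing fast antiquark.

After symmetrizing the $qq$ term in $x\leftrightarrow z$, the two interferences in the loss add up to $-(1+z)/36$. Their integral is $-1/24$.

The other poles of $K_{\rm loss}$ describe soft quark exchange. The fermionic sum rule [14] gives the conversion rate

$$\frac{d\Gamma}{dq^2}=\frac{\xi_g}{3p}\,\frac1{q^2+m_q^2},$$

so these poles are cut off at $q^2=m_q^2$. Near the poles, Compton scattering carries the factor $f_g(k)[1-f_q(k')]$ and annihilation carries $f_q(k)[1+f_g(k')]$. They have equal coefficients and a measure symmetric in $k\leftrightarrow k'$, so the quadratic terms cancel. Each pole therefore integrates to $\ln(4pT/m_q^2)+c_i$. Collecting the terms,

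$$\boxed{\;\gamma_L=\gamma_0+\gamma_X,\qquad \gamma_X=\frac{\xi_g}p\bigg[\frac13\Big(\ln\frac{4pT}{m_q^2}+c\Big)+\frac{\ln2}9+\frac{n_f}{36}-\frac18-\frac{n+1}{3n(n+2)}-\frac1{36(n+1)}\bigg].\;}\tag{21}$$

## 3. Results and Discussion

**Known limits.** For $a\to0$, the terms of Eq. (13) with $j\ge1$ cancel at first order under $j\leftrightarrow l-j$. What remains has Landau's form [9,11],

$$\psi\simeq\xi\nu\Big[\ln\frac{4T}{m^2\nu}+1-\gamma_E+\bar c\Big].\tag{22}$$

The mean loss of a heavy quark follows by weighting the same kernel with $\omega$. In $p\gamma_H$ one replaces $(A_1,A_2,A_3)$ by $(z_+^2/\eta,\ \eta z_+^3,\ \eta^3z_+^4)$. One also replaces $p\gamma_0$ by its value at $n=1$ without the strip term. This gives the mean loss for every $\mu$.

For $\mu\to0$ it becomes

$$-\frac{dE}{d\tau}=\xi\Big[\ln\frac{4pT}{m^2}+\bar c-\frac34\Big]+\frac{2\xi_g}9\Big[\ln\frac{4pT}{M^2}+c-\frac56\Big].\tag{23}$$

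This is the result of Peigné and Peshier, including their constant (Eqs. (2.11) and (2.17) of Ref. [4]).

For $\mu\to\infty$ the Compton term vanishes. Using $\int_0^1d\rho\,(\phi_i-1)/\rho=-1$, which holds for both targets, we get

$$-\frac{dE}{d\tau}=\xi\Big[\ln\frac{16p^2T^2}{M^2m^2}+2\bar c-1\Big].\tag{24}$$

This is the Braaten–Thoma formula for $p\ll M^2/T$ at unit velocity [2], with their constant $B(1)=4\sqrt{2/3}\,e^{c-1/2}\simeq0.629$.

The treatment of quark exchange can be tested on photon absorption, where the Compton and annihilation structures exchange their targets. It gives the logarithm

$$\ln\frac{4pT}{m_q^2}+c+\frac{\ln2}3-\frac12\simeq\ln\frac{2.912\,p}{g^2T},$$

which is the known result [18].

**Fluctuations.** For $nT\ll p$, Eqs. (17) and (22) combine into

$$\gamma_0=\frac{n\xi}p\ln\frac{q_0^2}{m^2},\qquad q_0^2=4pT\exp\Big[\bar c+1-\frac{n+1}nH_n-\frac{n+2}{2n(n+1)}\Big].\tag{25}$$

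A rigid shift by the mean loss would give $q_0^2=4pT\,e^{\bar c-3/4}$ instead. The true scale decreases as $1/n$ for steep spectra. The reason is that a collision with $\omega\gg p/n$ removes the parton from the observed spectrum, however large $\omega$ is.

For $n=7$ the logarithm is lowered by $1.29$. With $p=100\,T$, $\alpha=0.3$ and $n_f=3$ it falls from $3.3$ to $2.0$, so the effect is comparable to the logarithm itself.

**Running coupling.** In class II, $\gamma_0=\int d\ln q^2\,\alpha^2(q^2)\,P(q^2)$. By Eqs. (12) and (16), the profile $P$ is a plateau between two edges, and it approaches its limits on each side of an edge as a power of $q^2$.

Replace each edge by a sharp step that preserves the area. The lower step lies at $m^2$, evaluated with $\alpha(m^2)$. The upper step $q_*^2$ is fixed by writing the class I result (17) as $(\xi/T)\,a(1-a)\ln(q_*^2/m^2)$.

The replacement changes $P$ by a function that is localized at the edges and has zero integral at each. The error is therefore of order $d\alpha^2/d\ln q^2=O(\alpha^3)$. Integrating Eq. (1) over the plateau gives

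$$\gamma_0=\frac{4\pi T}3\Big(1+\frac{n_f}6\Big)\,a(1-a)\Big[\alpha(m^2)\,\alpha(q_*^2)\ln\frac{q_*^2}{m^2}+O(\alpha^3)\Big].\tag{26}$$

The product of two couplings is the structure found for the mean loss in Refs. [3,4]. Here it holds for the quenching rate at any slope, and $q_*^2$ is known including its constant. No condition on $\alpha\ln(q_*^2/m^2)$ is needed within the prescription. The same argument applies to $\gamma_X$, with lower edge $m_q^2$ and the nonsingular terms taken at $\alpha^2(\tilde s)$.

For $nT\ll p$ one has $q_*=q_0$. The factor common to heavy and light quarks is then

$$\ln Q_0=-\frac{4\pi n\,\tau_0T_0^3}{b_0\,p}\Big(1+\frac{n_f}6\Big)\int_{T_f}^{T_0}\frac{dT}{T^2}\,\big[\alpha(m^2)-\alpha(q_0^2)\big].\tag{27}$$

**Heavy-to-light ratio.** For equal indices and a given path, Eqs. (5), (19) and (21) give

$$\frac{Q_H}{Q_L}=\exp\int d\tau\,\big(\delta\gamma+\gamma_X-\gamma_C\big).\tag{28}$$

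The rate $\gamma_0$ has cancelled, and with it all dependence on the Debye mass. The only soft scale left is $m_q$, in the conversion logarithm, which is not multiplied by $n$.

We now show that **for $n\ge4$ and any coupling of class I or II, $\gamma_H$ decreases with $M$.** At fixed $\eta$, the mass dependent part of Eq. (19) is a sum of terms

$$I(v)=\int_v^\infty dy\,W(y)\,\phi(v/y),\qquad W(y)=\ell_i(y)\big[a_+\alpha^2(\lambda_+y)-a_-\alpha^2(\lambda_-y)\big],$$

with $v=\mu\eta$ and $\phi\in\{1,\phi_q,\phi_g\}$. The subscripts $+$ and $-$ refer to loss and gain.

Since $z_-\le z_+\le1$, Eq. (18) gives $a_+\ge a_-\ge0$ for $n\ge4$. The scales listed after Eq. (19) satisfy $\lambda_-\ge\lambda_+$. The bracket is non-negative because $\alpha^2$ is non-increasing. It is non-increasing in $y$ because $\alpha^2$ is also convex in $\ln q^2$. Hence $W$ is non-negative and non-increasing. Differentiating,

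$$I'(v)=-W(v)\,\phi(1)+\int_0^1\frac{d\rho}\rho\,W(v/\rho)\,\phi'(\rho).$$

This is non-positive for $\phi=1$ and for $\phi=\phi_q$. For $\phi_g$, the derivative $4\rho-2$ is positive only when $\rho>1/2$, so

$$I'(v)\le W(v)\Big[-1+\int_{1/2}^1d\rho\,\Big(4-\frac2\rho\Big)\Big]=(1-2\ln2)\,W(v)\le0.\tag{29}$$

This proves the statement. The positivity of $W$ also shows that $\delta\gamma\ge0$.

To compare with a light quark we need $\gamma_X>\gamma_C$. In class I, drop the gain terms in $\gamma_C$ and use $G_g\le F_g$. At fixed $y$ the $\eta$ integral is then at most $\ln(1+y/\mu)+\frac12$. We apply Jensen's inequality with $\int dy\,y\,\ell_g=\zeta(3)/\zeta(2)<\frac34$. Together with Eq. (21) for $n\ge4$ and $n_f\ge2$, this gives

$$\frac{p\gamma_C}{\xi_g}\le\frac29\Big[\ln\Big(1+\frac{3pT}{M^2}\Big)+\frac12\Big],\qquad \frac{p\gamma_X}{\xi_g}\ge\frac13\ln\frac{4pT}{m_q^2}-0.46.\tag{30}$$

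At $M=2m_q$ and $pT=4m_q^2$, the first bound is below $0.42$ and the second is above $0.46$. The gap widens when $M$ or $p$ increases. Thus $\gamma_L>\gamma_H$ for $M\ge2m_q$ and $pT\ge4m_q^2$, conditions that our weak coupling regime implies. In class II the same inequality holds to logarithmic accuracy, because $\gamma_X$ has both the larger coefficient and the wider range of virtualities.

The ordering of the rates passes to the quenching factors even when the accumulated loss is not small. Let $N_1$ and $N_2$ be smooth solutions of Eq. (4) with the same initial spectrum and local indices $n_1,n_2\ge4$. Suppose $\gamma_1\le\gamma_2$. Then $D=\ln(N_1/N_2)$ satisfies $\partial D/\partial\ln p=n_2-n_1$, and so

$$\partial_\tau D-V\frac{\partial D}{\partial\ln p}=\gamma_2(p,n_2)-\gamma_1(p,n_2)\ge0,\qquad V=\frac{\gamma_1(p,n_2)-\gamma_1(p,n_1)}{n_2-n_1}.$$

The function $D$ starts at zero and cannot decrease along the curves $d\ln p/d\tau=-V$. For any $T(\tau)$ we conclude that

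$$Q_{\rm bottom}\ \ge\ Q_{\rm charm}\ \ge\ Q_L,\tag{31}$$

where in class II the second inequality is established to logarithmic accuracy. The ordering survives the average over production points and directions. Within this domain, a ratio below one, as reported in Ref. [1], cannot be produced by the choice of $\alpha(T)$. It requires different production spectra.

## 4. Conclusions

The results rest on several assumptions. They hold at leading order in a weakly coupled, locally equilibrated plasma, for $p\gg T,M$ and paths longer than the screening length. Corrections of order $g$ are known to be large for related quantities at realistic couplings [19]. For charm they may also affect $\delta\gamma$, whose virtualities extend down to about $(M/n)^2$.

The class II coupling is a prescription. Equation (26) evaluates it with a controlled error, but it is not a next-to-leading order calculation. The light quark result refers to a net flavor; the flavor singlet, which mixes with gluons, is not treated. Radiation and fragmentation are omitted, so $Q_H/Q_L$ is a partonic ratio and not a prediction for $D/\pi$.

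In summary, we have obtained the collisional quenching rate of a fast quark at complete leading order. At infinite energy, the exponent of the quenching weight of Ref. [9] is, at this order, the explicit series (13). Equations (5) and (12) extend it to a cooling medium and a running coupling. Equations (19) and (21) add the recoil that is absent from Refs. [9,10], at any $M^2/pT$, and the same kernel reproduces the mean losses of Refs. [2,4]. The Debye-screened contribution drops out of the heavy-to-light ratio. For equal, steep spectra, elastic scattering suppresses a heavier quark less than a lighter one.
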